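\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Private Search with Restricted Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private search, a user wants to learn which records of a dataset match one of $K$ patterns. The dataset is replicated on $N$ servers, and the chosen pattern must be hidden from any $T$ of them. The rate $1-T/N$ is always achievable. For $T=1$ and patterns that are half circles, Chen, Wang and Jafar showed that either this rate is not the limit of the capacity as $K\to\infty$, or their converse is not tight, and left the question open. We prove that both alternatives hold, for every $N\ge2$. The first follows from a general coding scheme: for equally likely patterns with VC dimension $d$ and dual VC dimension $d^*$, the capacity exceeds $1-T/N$ by at least $2^{-O(d^*(d+N\log N))}$, regardless of $K$. Consequently, the worst-case capacity of a pattern family equals $1-T/N$ if and only if its VC dimension is infinite, and the least possible excess in dimension $d$ is $2^{-2^{d+O(\log d)}}$. The second alternative follows from a new converse that resamples the dataset. The exact limit for half circles is not determined.
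\end{abstract}

\section{Introduction}

Private information retrieval (PIR) allows a user to download one of $K$ messages from $N$ replicated servers without disclosing which one \cite{chor}. For independent messages and $T$ colluding servers, the capacity, i.e., the largest number of desired bits per downloaded bit, is $(1+T/N+\cdots+(T/N)^{K-1})^{-1}$ \cite{sjpir,sjtpir}. It decreases to $1-T/N$ as the number of messages grows.

The messages are no longer independent when they are the possible results of a search or a computation on one dataset. The rate $1-T/N$ remains achievable for messages of equal entropy, since each can be compressed on its own. The issue is whether dependence permits a higher rate when the messages are numerous. The following lines of work bear on it.

\begin{enumerate}
\item Linear dependence: If the messages are linear combinations of a fixed number of independent files, the capacity is that of retrieving one file \cite{sjpc}; see also \cite{mm}. The codes use the linear relations to remove redundant downloads.
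\item Nonlinear dependence: The capacity for two arbitrarily dependent messages was found in \cite{sjpc}. A scheme for any number of nonlinear functions was given in \cite{obead}, but its advantage over $1-1/N$ disappears as the number of functions grows.
\item Private search: Chen, Wang and Jafar \cite{cwj} proved a converse for arbitrarily dependent messages. It shows that the capacity tends to $1-1/N$ whenever there are arbitrarily long sequences of nearly independent messages. This covers search for a single value and search for an arbitrary set of values of a given size.
\item Compression of answers: Source coding of non-uniform symbols has been used to reduce storage in PIR with two messages \cite{sjmulti,tsc}, and to raise the download rate of homomorphic secret sharing \cite{fikw}.
\end{enumerate}

None of these results decides the case of geometric patterns, which are numerous, satisfy no useful linear relations, and contain no long nearly independent sequence. The following instance was posed as an open problem in \cite{cwj}.

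\begin{example}\label{ex:circle}
Each record is a time of day, uniformly distributed over $K$ slots arranged on a circle. A user wants to know which records fall in a twelve-hour window, and must hide the start of the window from each server. Two windows that start six hours apart give independent results. No three windows do, because they divide the day into at most six parts. The converse of \cite{cwj} therefore stays away from $1-1/N$, while the known achievable rates tend to $1-1/N$. The conclusion drawn in \cite[Proposition~1]{cwj} is that either the converse is not tight, or the asymptotic capacity is not $1-1/N$.
\end{example}

We show that both statements are true. The achievability result is not specific to the circle: it holds for every pattern family of finite Vapnik--Chervonenkis (VC) dimension and every number of colluding servers. The scheme compresses the messages with different codes, chosen so that a few compressed symbols of \emph{all} the messages vanish together on an event whose probability does not depend on $K$. The answers of an ordinary linear PIR scheme are then biased, and can be compressed again. To find this event we use the minimax theorem together with the dual VC dimension, as Moran and Yehudayoff did for sample compression \cite{my}.

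For the converse, we compare two demands through the answer of one server. Such a comparison is also used in \cite{ztsp}, to tighten the recursive bound for PIR with two privacy levels. Here it is combined with a conditionally independent copy of the dataset, the device of Zhang and Yeung \cite{zy}. We show that a scheme meeting the bound of \cite{cwj} would let one answer locate more records than its length allows.

\bigskip
\noindent\textbf{Notations:} We write $i:j$ for $\{i,\ldots,j\}$ and $a_{\Sc}$ for $(a_k)_{k\in\Sc}$. Logarithms are binary, $h$ is the binary entropy function, $d_H$ is the Hamming distance, and $\sim$ denotes equality in distribution.

\section{Problem Formulation}\label{sec:model}

Each of $N\geq 2$ servers stores the records $X=(X_1,\ldots,X_L)$, which are i.i.d.\ with distribution $\mu$ on a finite set $\Xc$. There are $K$ \emph{patterns} $w_k:\Xc\to\{0,1\}$, each of which equals $1$ with the same probability $\alpha\in(0,1)$. The $k$-th message is
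\begin{align}
W_k=(w_k(X_1),\ldots,w_k(X_L)),
\end{align}
and has entropy $Lh(\alpha)$. Inside an entropy, $w_k$ stands for $w_k(X_1)$.

A user who wants $W_\theta$ sends the query $Q_n^{[\theta]}$ to server $n$. The queries are jointly independent of $X$. Server $n$ returns $A_n^{[\theta]}$, a function of its query and of $X$. For each query, the possible answers form a prefix-free set of binary strings, and $\ell_n$ denotes the length of the answer. The user must recover $W_\theta$ from the queries and answers, with an error probability that vanishes as $L\to\infty$. Privacy against $T$ servers, where $1\le T<N$, means that
\begin{align}
Q_{\Tc}^{[\theta]}\sim Q_{\Tc}^{[\theta']}\qquad\text{for all }\theta,\theta'\text{ and all }\Tc\subset 1:N\text{ with }|\Tc|=T .
\end{align}
The download per record and the rate are
\begin{align}
D\triangleq\frac1L\sum_{n=1}^N\Eb[\ell_n],\qquad R\triangleq\frac{h(\alpha)}{D}.
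\end{align}
The capacity $C$ is the supremum of the achievable rates, and $D^*\triangleq h(\alpha)/C$.

\begin{definition}[VC dimensions]
The VC dimension of the patterns is the largest $d$ for which there are points $x_1,\ldots,x_d$ such that $(w_k(x_1),\ldots,w_k(x_d))$ takes all $2^d$ values as $k$ varies. The dual VC dimension is the largest $d^*$ for which there are indices $k_1,\ldots,k_{d^*}$ such that $(w_{k_1}(x),\ldots,w_{k_{d^*}}(x))$ takes all $2^{d^*}$ values as $x$ varies.
\end{definition}

The two dimensions satisfy $d^*<2^{d+1}$ and $d<2^{d^*+1}$ \cite{assouad}. They are finite for arcs, and for balls, boxes and half-spaces in any fixed Euclidean space.

In the \emph{$(K,M)$ circle system}, where $1\le M<K$, the records are uniform on $\Zb_K$, and $w_k$ is the indicator of the arc $\{k+1,\ldots,k+M\}$ for $k\in\Zb_K$. The problem of \cite{cwj} is the case $M=\lfloor K/2\rfloor$, $T=1$.

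We record the structure of this case for $K=2J$, $M=J$. The \emph{location} $\lambda(x)\in1:J$ of a record is its residue modulo $J$. It is uniform and independent of $w_0(x)$, and
\begin{align}
w_{k+J}(x)=1-w_k(x),\qquad w_k(x)=w_0(x)\oplus\one[\lambda(x)\le k]\quad\text{for }k\in0:J. \label{eq:circle}
\end{align}
An index $k$ cuts the circle of locations between $k$ and $k+1$ modulo $J$. A nonempty set $\Sc$ of indices thus divides that circle into at most $|\Sc|$ \emph{gaps}. The \emph{mass} of a gap is its length divided by $J$. Each gap corresponds to two antipodal arcs of $\Zb_K$, and knowing $w_{\Sc}(x)$ is the same as knowing which of all these arcs contains $x$.

\section{Main Result}\label{sec:main}

Define
\begin{align}
\underline D\triangleq\max_{k_1,\ldots,k_K}\ \sum_{j=1}^K\left(\frac TN\right)^{j-1}H(w_{k_j}\mid w_{k_1},\ldots,w_{k_{j-1}}), \label{eq:cwj}
\end{align}
where the maximum is over all orderings of the patterns.

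\begin{theorem}\label{thm:main}
For every $p\in(0,1/2]$ there is a constant $c$ with the following property. If $p\le\alpha\le1-p$, and the VC dimension and the dual VC dimension are at most $d\ge1$ and $d^*\geq 1$ respectively, then
\begin{align}
1-\frac TN+2^{-c\,d^*(d+N\log N)}\ \le\ C\ \le\ \frac{h(\alpha)}{\underline D}.
\end{align}
\end{theorem}

The new part is the lower bound, which does not depend on $K$ or $\Xc$, and depends on $\mu$ only through $p$. It is proved in Section~\ref{sec:scheme}. The upper bound is the converse of \cite{cwj}, with collusion handled as in \cite{sjtpir}. For the circle we obtain the following.

\begin{theorem}\label{thm:circle}
Fix $N>T\geq1$.
\begin{enumerate}
\item The capacity of the $(K,M_K)$ circle system tends to $1-T/N$ as $K\to\infty$ if and only if $\min(M_K,K-M_K)/K\to0$. For $M_K=\lfloor K/2\rfloor$ it is bounded away from $1-T/N$.
\item Let $T=1$. There is $\delta_N>0$ such that the $(K,K/2)$ circle system has $D^*\ge\underline D+\delta_N$ for all sufficiently large even $K$.
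\end{enumerate}
\end{theorem}

The constants in these proofs are very small. For two servers a direct construction gives an explicit gain.

\begin{prop}\label{prop:two}
Let $N=2$, $T=1$, and let $K$ be a multiple of $4$. The $(K,K/2)$ circle system has
\begin{align}
C\ge\left(2-\frac{\log e}{48}\right)^{-1}>0.5076 .
\end{align}
\end{prop}

Theorem~\ref{thm:main} also identifies the pattern families for which $1-T/N$ can be beaten uniformly.

\begin{corollary}\label{cor:vc}
Fix $N$, $T$ and $\alpha$.
\begin{enumerate}
\item Let $\Fc$ be a nonempty family of nonconstant binary functions on an arbitrary set. Consider all systems formed by a finitely supported distribution and finitely many members of $\Fc$ that have probability $\alpha$ under it. The infimum of their capacities equals $1-T/N$ if and only if $\Fc$ has infinite VC dimension.
\item Let $\Delta(d)$ be the infimum of $C-(1-T/N)$ over all systems of VC dimension at most $d$. Then
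\begin{align}
2^{-c\,2^{d+1}(d+N\log N)}\le\Delta(d)\le(T/N)^{2^{d+1}-1},
\end{align}
and hence $\log\log(1/\Delta(d))=d+O(\log d)$ as $d\to\infty$.
\end{enumerate}
\end{corollary}

Proposition~\ref{prop:two} is proved in Section~\ref{sec:start}, and Theorem~\ref{thm:circle} and Corollary~\ref{cor:vc} in Section~\ref{sec:upper}. We add three comments.
\begin{enumerate}
\item The two parts of Theorem~\ref{thm:circle} are the two alternatives in Example~\ref{ex:circle}. The capacity stays strictly between the two previously known bounds.
\item In the worst-case setting of Corollary~\ref{cor:vc}, the sufficient condition of \cite{cwj} is also necessary. The rate $1-T/N$ is optimal only for families that contain arbitrarily many independent patterns under suitable distributions.
\item We do not find the value of the limit. For $N=2$ and $K$ a multiple of $16$, repeated bisection of the gaps gives the conditional entropies $1,1,\frac12,\frac12,\frac14,\frac14,\frac14,\frac14$ in \eqref{eq:cwj}. Thus $0.5076<C<0.583$.
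\end{enumerate}

\section{A First Example}\label{sec:start}

We recall the basic two-server scheme, identify what would make its answers compressible, and then modify it for half circles.

\subsection{The two-server scheme}

Suppose the servers hold a vector $Y\in\Fb_2^K$. In the scheme of \cite{chor}, the user sends a uniform vector $G$ to one server and $G+e_\theta$ to the other, where $e_\theta$ is a unit vector. Each server returns the inner product of its query with $Y$, and the two answers add up to $Y_\theta$. The entropy of an answer is controlled by the collision probability of $Y$, through the following standard estimate. A proof is in the appendix.

\begin{lemma}\label{lem:bias}
Let $Y$ be a random vector in $\Fb_q^r$ and $V$ a finite random variable. Let $Y'$ be a conditionally independent copy of $Y$ given $V$, and let $G$ be uniform on $\Fb_q^r$ and independent of $(Y,Y',V)$. Then
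\begin{align}
H(\langle G,Y\rangle\mid G,V)\le\log q-\left(1-\frac1q\right)\Pr(Y=Y')\log e .
\end{align}
\end{lemma}

For half circles, the obvious choice $Y=(w_k(X_1))_k$ determines the record. Its collision probability is $1/K$, and the saving vanishes in the limit. However, the coordinates of $Y$ need not refer to the same record.

\subsection{A staggered scheme for half circles}

Let $K=2J$ and $J=2I$. By \eqref{eq:circle}, it suffices to retrieve the patterns with indices in $0:J-1$. Group the records into pairs. For a pair $(X_1,X_2)$, define $Y,\tilde Y\in\Fb_2^J$ by Table~\ref{tbl:stagger}.

\begin{table}[h]
\centering
\caption{The two vectors formed from a pair of records}\label{tbl:stagger}
\begin{tabular}{|c||c|c|}\hline
 & $k\in0:I-1$ & $k\in I:J-1$\\\hline\hline
$Y_k$ & $w_k(X_1)$ & $w_k(X_2)$\\\hline
$\tilde Y_k$ & $w_k(X_2)$ & $w_k(X_1)$\\\hline
\end{tabular}
\end{table}

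\noindent\textbf{Encoding:} For each pair, the user draws a fresh uniform rotation of $\Zb_K$ and sends it to both servers, who apply it to the two records before forming $Y$ and $\tilde Y$. In the rotated coordinates, the desired pattern is $w_\phi$ or its complement, where $\phi$ is uniform on $0:J-1$ and known to the user. The user runs the two-server scheme with index $\phi$ on $Y$ and, independently, on $\tilde Y$. Let $\mathbf A,\mathbf B\in\Fb_2^2$ be the resulting bits at the two servers. Each server returns a Slepian--Wolf bin index \cite{sw} of its whole sequence of such bits.

\vspace{0.2cm}
\noindent\textbf{Decoding and correctness:} Let $Q$ denote all the queries for one pair. We have $H(\mathbf A|Q)=H(\mathbf B|Q)$, so both $H(\mathbf A|\mathbf B,Q)$ and $H(\mathbf B|\mathbf A,Q)$ are at most $\frac12H(\mathbf A,\mathbf B|Q)$. Any binning rate above $\frac12H(\mathbf A,\mathbf B|Q)$ per server therefore lets the user recover both sequences. Random binning gives one pair of codes that works for all $K$ demands. The sum $\mathbf A+\mathbf B$ gives $V=(w_\phi(X_1),w_\phi(X_2))$.

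\vspace{0.2cm}
\noindent\textbf{Privacy:} Each server sees independent uniform rotations and uniform vectors, whatever the demand.

\vspace{0.2cm}
\noindent\textbf{Performance:} Fix the rotation, and suppose that $\phi\in0:I-1$. The other case follows by shifting the indices by $I$ and exchanging the records. Given $V$, the two locations are independent and uniform on $1:J$. Equation \eqref{eq:circle} gives the following.
\begin{itemize}
\item If $\lambda(X_1)>I$, all coordinates in the first half of $Y$ equal $w_\phi(X_1)$.
\item If $\lambda(X_2)\le\phi$, all coordinates in the second half equal $w_\phi(X_2)$. If $\phi<\lambda(X_2)\le I$, they all equal $1-w_\phi(X_2)$.
\end{itemize}
Averaged over $\phi$, the collision probability of $Y$ given $V$ is thus at least
\begin{align}
\frac14\cdot\frac1I\sum_{\phi=0}^{I-1}\frac{\phi^2+(I-\phi)^2}{J^2}=\frac14\cdot\frac{2I^2+1}{12I^2}\ge\frac1{24}.
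\end{align}
The same holds for $\tilde Y$. By Lemma~\ref{lem:bias},
\begin{align}
H(\mathbf A,\mathbf B\mid Q)=2+H(\mathbf A\mid V,Q)\le2+2\left(1-\frac{\log e}{48}\right).
\end{align}
This is the download for two records, which proves Proposition~\ref{prop:two}. \qed

\vspace{0.2cm}
\noindent\textit{Remark:} Every record is close to the boundary of some half circle. After staggering, a record is read in $Y$ by only half of the patterns, and with probability about $1/2$ it lies outside the region swept by their boundaries. Section~\ref{sec:scheme} produces such an event from the VC dimension alone.

\section{Capacity Upper Bounds}\label{sec:upper}

In this section the patterns are fixed while $L\to\infty$. Fano's inequality is applied a number of times that does not depend on $L$, and we omit the resulting $o(L)$ terms.

\subsection{Converse proof of Theorem \ref{thm:main}}

We include the argument of \cite{cwj,sjtpir} because its intermediate steps are needed later. For a set $\Sc$ of indices, let
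\begin{align}
F(\Sc)\triangleq\frac1L\binom NT^{-1}\sum_{|\Tc|=T}H(A_{\Tc}^{[\theta]}\mid Q_{\Tc}^{[\theta]},W_{\Sc}).
\end{align}
By privacy this does not depend on $\theta$. Subadditivity of entropy gives $D\ge\frac NTF(\emptyset)$.

\begin{lemma}\label{lem:rec}
For every $\Sc$ and $\theta$,
\begin{align}
\frac NTF(\Sc)\ge H(w_\theta|w_{\Sc})+\frac1LH(A^{[\theta]}_{1:N}\mid Q^{[\theta]}_{1:N},W_{\Sc},W_\theta)\ge H(w_\theta|w_{\Sc})+F(\Sc\cup\{\theta\}).
\end{align}
\end{lemma}

\begin{proof}
The queries are independent of $X$, and $A_{\Tc}$ is a function of $(Q_{\Tc},X)$. We may therefore condition on all the queries in the definition of $F$. Han's inequality \cite{han} then gives $\frac NTLF(\Sc)\ge H(A_{1:N}^{[\theta]}|Q_{1:N}^{[\theta]},W_{\Sc})$. The first inequality follows because the queries and answers determine $W_\theta$. The second follows by keeping only $T$ answers and averaging.
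\end{proof}

Applying the lemma successively along an ordering gives $D\ge\underline D$. \qed

\subsection{Proofs of Theorem \ref{thm:circle}, part 1, and Corollary \ref{cor:vc}}

Arcs have $d\le3$, because no arc contains just the first and third of four points in cyclic order. They have $d^*\le2$, because three arcs divide the circle into at most six parts. If $\min(M_K,K-M_K)/K\ge p$ along a subsequence, Theorem~\ref{thm:main} keeps the capacity away from $1-T/N$ along that subsequence.

Now suppose that this ratio tends to zero. After complementing the patterns if necessary, $\alpha\to0$. For each fixed $m$ there are eventually $m$ disjoint arcs. The $j$-th of them, given the preceding ones, has entropy
\begin{align}
(1-(j-1)\alpha)\,h\!\left(\frac{\alpha}{1-(j-1)\alpha}\right)=(1-o(1))\,h(\alpha).
\end{align}
Hence $\liminf\underline D/h(\alpha)\ge\sum_{j<m}(T/N)^j$ for every $m$, and $C\to1-T/N$. This proves part~1 of Theorem~\ref{thm:circle}.

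The lower bounds in Corollary~\ref{cor:vc} follow from Theorem~\ref{thm:main} and $d^*<2^{d+1}$. For the upper bounds, a system of $m$ independent patterns has
\begin{align}
C\le\frac{1-T/N}{1-(T/N)^m}\le1-\frac TN+\left(\frac TN\right)^m .
\end{align}
If $\Fc$ has infinite VC dimension, its dual dimension is also infinite. For every $m$ it then has $m$ members that take all $2^m$ combinations of values. Choosing one point for each combination, with the product weights, makes them independent with probability $\alpha$. Finally, any $2^{d+1}-1$ patterns have VC dimension at most $d$, which gives the bound on $\Delta(d)$. \qed

\subsection{Proof of Theorem \ref{thm:circle}, part 2}

Let $T=1$, $K=2J$ and $\epsilon=1/(4N)$. Choose integers $\Lambda$, $P$ and $i_0$, in this order and depending only on $N$, such that
\begin{align}
\frac{110}{\log\Lambda}\le\frac12,\quad h\!\left(\frac{110}{\log\Lambda}\right)<\frac1{8N},\quad P>4N(6\Lambda+2)\log(P+1),\quad(1-\epsilon)^{i_0}<\frac1{2N(1+i_0P)}. \label{eq:const}
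\end{align}
Put $j_0=1+i_0P$ and $\delta=\delta_N=(24j_0N^{j_0+1})^{-1}$. Let $J>j_0$, and suppose that a scheme has $D\le\underline D+\delta$. In particular $D\le3$. We derive a contradiction in five steps.

\vspace{0.2cm}
\noindent\textbf{Step 1: Two distant demands in an optimal ordering.} Fix an ordering that attains \eqref{eq:cwj}. Let $r_j=H(w_{k_j}|w_{k_1},\ldots,w_{k_{j-1}})$, with $r_j=0$ for $j>K$, and let
\begin{align}
f_j=\sum_{i\ge1}N^{-i}r_{j+i},\qquad\text{so that}\qquad\underline D=\sum_{i=1}^jN^{1-i}r_i+N^{1-j}f_j. \label{eq:tail}
\end{align}
No reordering of the indices after $k_j$ can increase $f_j$. Moving $k_{j+1}$ to the end shows that $f_j\ge f_{j+1}$.

For $j\in 1:j_0$, let $g_j\ge1/j$ be the largest mass of a gap of $\{k_1,\ldots,k_j\}$. Every later $r_i$ is at most $g_j$. A largest gap has at least two locations, so some remaining index cuts it with conditional entropy at least $g_jh(1/3)\ge g_j/2$. That index could be placed next in the ordering. Therefore
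\begin{align}
\frac1{2Nj}\le\frac{g_j}{2N}\le f_j\le g_j\le1. \label{eq:fg}
\end{align}
By the last condition in \eqref{eq:const}, some $j\in\{1,1+P,\ldots,j_0-P\}$ has $f_{j+P}\ge(1-\epsilon)f_j$. Fix this $j$, and write $f=f_j$, $g=g_j$ and $u=gJ$. Thus $u$ is the length of a longest gap, and $\delta\le f/(12N^j)$. For $i\in j+1:j+P$,
\begin{align}
r_i=Nf_{i-1}-f_i\ge(N-1)f_{i-1}\ge(N-1)(1-\epsilon)f\ge\frac g{4N}. \label{eq:r}
\end{align}

We claim that two of $k_{j+1},\ldots,k_{j+P}$ have circular distance $\tau\ge3\Lambda u$ modulo $J$. Otherwise the gaps that they cut have total mass at most $(6\Lambda+2)g$. On each arc belonging to such a gap, the $P$ patterns jointly take at most $P+1$ values. Hence $\sum_{i=j+1}^{j+P}r_i\le(6\Lambda+2)g\log(P+1)$, contrary to \eqref{eq:const} and \eqref{eq:r}. Note that $\tau\le\lfloor J/2\rfloor$.

\vspace{0.2cm}
\noindent\textbf{Step 2: A place about which each answer says little.} The law of $(Q_n,A_n,X)$ does not depend on the demand, so we omit superscripts. The set $\lceil J/2\rceil+1:J$ contains
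$\lfloor\lfloor J/2\rfloor/(3\Lambda u)\rfloor\ge1/(18\Lambda g)$
disjoint intervals of length $3\Lambda u$. Since $\sum_nH(A_n|Q_n)\le3L$, the chain rule shows that one of them, say $t+1:t'$, satisfies
\begin{align}
\sum_{n}I(A_n;W_{t+1:t'}\mid Q_n,W_{0:t})\le54\Lambda gL. \label{eq:window}
\end{align}
By \eqref{eq:circle}, the sequence $W_{t},\ldots,W_{t'}$ is a Markov chain given $(Q_n,W_{0:t})$. Consequently, for each of the $\Lambda$ values $b=t+(\Lambda+i)u$ with $i\in1:\Lambda$,
\begin{align}
I(A_n;W_{b-u:b+u}\mid Q_n,W_{0:t},W_b)
&\le I(A_n;W_{b-u:b-1}\mid Q_n,W_{0:t},W_{b:t'})\notag\\
&\quad+I(A_n;W_{b+1:b+u}\mid Q_n,W_{0:b}).
\end{align}
Summed over $b$, the first terms on the right form part of the backward chain-rule expansion of the $n$-th term of \eqref{eq:window}. The second terms form part of its forward expansion. Some $b$ therefore satisfies
\begin{align}
\sum_nI(A_n;W_{b-u:b+u}\mid Q_n,W_{0:t},W_b)\le108gL. \label{eq:local}
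\end{align}
Fix this $b$ and put $a=b-\tau$. Then
\begin{align}
0\le a-u,\qquad a+u\le t,\qquad b-t>\Lambda u,\qquad J-b\ge\Lambda u. \label{eq:pos}
\end{align}
Rotating the ordering does not change the $r_i$. Rotate it so that the two indices found in Step~1 become $a$ and $b$ modulo $J$, and let $\Sc$ consist of its first $j$ indices.

\vspace{0.2cm}
\noindent\textbf{Step 3: Consequences of near equality.} Apply Lemma~\ref{lem:rec} along the first $j$ indices and compare with \eqref{eq:tail}. Apply it also along the indices after the first $j+P$, and recall that $F$ decreases as its argument grows. This gives
\begin{align}
F(\Sc)\le f+N^{j-1}\delta,\qquad F(\Sc\cup\{a,b\})\ge f_{j+P}\ge(1-\epsilon)f. \label{eq:F}
\end{align}
Every $\theta$ is the first index of some rotation of the ordering, so $1+F(\{\theta\})\ge\underline D$. The first inequality of Lemma~\ref{lem:rec}, for the empty set, reads
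\begin{align}
D\ge1+F(\{\theta\})+\frac1{NL}\sum_nH(A_{1:N}^{[\theta]}\mid Q_{1:N}^{[\theta]},A_n^{[\theta]},W_\theta).
\end{align}
Thus one answer and the desired message almost determine all the answers:
\begin{align}
H(A_{1:N}^{[\theta]}\mid Q_{1:N}^{[\theta]},A_n^{[\theta]},W_\theta)\le N\delta L\qquad\text{for all }\theta\text{ and }n. \label{eq:align}
\end{align}

For a given server $n$, privacy lets us couple the queries for the demands $a$ and $b$, independently of $X$, so that server $n$ receives the same query under both. Let $Q$ be the collection of all these queries and $A$ the answer of server $n$. Let $B_a$ and $B_b$ be the answers of the other $N-1$ servers under the two demands, and put $V=(Q,W_{\Sc},B_a,B_b)$. Since $(Q,A,B_a,B_b)$ determines $W_a$ and $W_b$,
\begin{align}
H(A|V)\ge H(W_a,W_b|W_{\Sc})+H(A|Q,W_{\Sc},W_a,W_b)-H(B_a|Q,W_{\Sc})-H(B_b|Q,W_{\Sc}).
\end{align}
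Averaged over $n$, each subtracted term is at most $(N-1)F(\Sc)L$. By \eqref{eq:r} and \eqref{eq:F}, some server $n$ has
\begin{align}
\frac1LH(A|V)\ge(2N-1)(1-\epsilon)f-2(N-1)(f+N^{j-1}\delta)\ge\frac f2-2N^j\delta. \label{eq:free}
\end{align}
Fix this server.

\vspace{0.2cm}
\noindent\textbf{Step 4: Resampling changes many bits of $W_b$.} Let $X'$ be a conditionally independent copy of $X$ given $V$, and use primes for quantities computed from $(Q,X')$. Then $(Q,X')\sim(Q,X)$, and $W_{\Sc}$, $B_a$ and $B_b$ are the same for both datasets. Put
\begin{align}
Z_a=W_a\oplus W_a',\qquad Z_b=W_b\oplus W_b'.
\end{align}
Let $U_a\in\{0,1\}^L$ mark the records of $X$ located in the gap of $\Sc$ that is cut by $a$, and define $U_b$ likewise. The records $X_l$ and $X_l'$ have the same value of $w_{\Sc}$, so $Z_a\le U_a$ and $Z_b\le U_b$ coordinatewise.

Applying \eqref{eq:align} to one of the answers in $B_b$ gives $H(A'|V,W_b')\le N\delta L$. Hence, by \eqref{eq:free} and \eqref{eq:fg},
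\begin{align}
H(Z_b|U_b)\ge H(W_b'|V,X)=H(W_b'|V)\ge H(A'|V)-N\delta L\ge\frac{fL}4\ge\frac{gL}{8N}.
\end{align}
Let $zL$ be the expected weight of $Z_b$, and let $g'\le g$ be the mass of the gap cut by $b$. Concavity of $h$ gives $H(Z_b|U_b)\le Lg'h(z/g')\le Lgh(z/g)$. Therefore
\begin{align}
h(z/g)\ge\frac1{8N}. \label{eq:many}
\end{align}

\vspace{0.2cm}
\noindent\textbf{Step 5: Resampling changes few bits of $W_b$.} Put $Y=(W_{0:t},W_b)$. By \eqref{eq:circle} and \eqref{eq:pos}, $Y$ determines $W_a$ and $U_a$. Starting from $(Q,A,Y)$, reveal $Z_a$, $B_a$, $B_b$, $A'$ and $W_b'$ in turn. Using \eqref{eq:align} three times and correctness once,
\begin{align}
H(Z_b|Q,A,Y)&\le H(Z_a|U_a)+H(B_a|Q,A,W_a)+H(B_b|Q,A,W_b)\notag\\
&\qquad+H(A'|Q,B_a,W_a')+H(W_b'|Q,A',B_b)\notag\\
&\le(g+3N\delta)L\le2gL.
\end{align}
The vector $U_b$ is a function of $W_{b-u:b+u}$, and $Q$ is independent of $X$. With \eqref{eq:local}, we obtain
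\begin{align}
I(U_b;Z_b|Y)\le I(U_b;A|Q,Y)+H(Z_b|Q,A,Y)\le110gL. \label{eq:up}
\end{align}

Let $Y(l)$ be the part of $Y$ computed from $X_l$. It either shows that $\lambda(X_l)\le t$, in which case $U_b(l)=0$, or leaves $\lambda(X_l)$ uniform on one of the intervals $t+1:b$ and $b+1:J$. By \eqref{eq:pos}, we always have $\Pr(U_b(l)=1|Y(l))\le1/\Lambda$. The observation $Z_b(l)=1$ makes $U_b(l)=1$ certain, so the divergence of the posterior from the prior is then at least $\log\Lambda$. Since the records are independent,
\begin{align}
I(U_b;Z_b|Y)\ge\sum_{l=1}^LI(U_b(l);Z_b(l)\mid Y(l))\ge zL\log\Lambda. \label{eq:low}
\end{align}
Inequalities \eqref{eq:up} and \eqref{eq:low} give $z/g\le110/\log\Lambda$. By \eqref{eq:const}, this contradicts \eqref{eq:many}. \qed

\section{The Common-Zero Compression Scheme}\label{sec:scheme}

We now prove the lower bound of Theorem~\ref{thm:main}. Constants in $O(\cdot)$ depend only on $p$. For a block $\mathbf x$ of records, $w_k(\mathbf x)$ denotes the word obtained by applying $w_k$ to each record.

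\subsection{Specifying the labels}

The scheme needs an event on which every message is atypical at once. The next lemma, proved in the appendix, supplies it.

\begin{lemma}\label{lem:event}
There is a constant $c_1=c_1(p)$ such that, for every integer $m_0\ge c_1d$, there are words $v_1,\ldots,v_K\in\{0,1\}^{m_0}$ for which the event
\begin{align}
\Ec=\{\mathbf x\in\Xc^{m_0}:\ d_H(w_k(\mathbf x),v_k)\le pm_0/2\ \text{ for all }k\}
\end{align}
has probability at least $\rho\triangleq2^{-c_1d^*m_0}$.
\end{lemma}

Let $q$ be the power of two with $N\le q<2N$, and put $s=N-T$ and $\Gamma=q^s$. Take
\begin{align}
m_0=\left\lceil\max\left(c_1d,\ \frac{2\ln\Gamma}{p^2}\right)\right\rceil,
\end{align}
and let $m\ge m_0$ be the least integer with $\Gamma(1-p)^m\log e\le\rho^2/4$. Then $m_0=O(d+N\log N)$ and $m=O(d^*m_0)$.

\begin{lemma}\label{lem:label}
There are maps $\varphi_k:\{0,1\}^m\to\Fb_q^s$ such that, for a block $\mathbf X$ of $m$ records, the labels $Y_k=\varphi_k(w_k(\mathbf X))$ satisfy:
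\begin{enumerate}
\item $\Pr(Y_1=\cdots=Y_K=0)\ge\rho$;
\item $H(Y_k)\ge s\log q-\rho^2/4$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_k$ be zero on all words whose first $m_0$ bits are within distance $pm_0/2$ of $v_k$. Item~1 then follows from Lemma~\ref{lem:event}.

The first $m_0$ bits of $w_k(\mathbf X)$ are independent, and each differs from the corresponding bit of $v_k$ with probability at least $p$. By Hoeffding's inequality, the words labeled so far have total probability at most $e^{-m_0p^2/2}\le1/\Gamma$. Assign the remaining words one at a time, each to a label of smallest current probability. That label has probability at most $1/\Gamma$ before the assignment, and a word has probability at most $(1-p)^m$. In the end every label has probability at most $1/\Gamma+(1-p)^m$, and so $H(Y_k)\ge\log\Gamma-\Gamma(1-p)^m\log e$.
\end{proof}

\subsection{Encoding, decoding, privacy, and performance}

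We use the following Reed--Solomon retrieval step, a form of the schemes in \cite{fghk,karpuk}. Fix distinct $\beta_1,\ldots,\beta_N\in\Fb_q$, and suppose the servers hold $Y=(Y_{k,i})\in\Fb_q^{K\times s}$. The user draws independent uniform polynomials $\pi_{k,i}$ of degree less than $T$, and sends server $n$ the array
\begin{align}
G_n(k,i)=\pi_{k,i}(\beta_n)+\one[k=\theta]\,\beta_n^{T+i-1}.
\end{align}
The symbols $\langle G_n,Y\rangle$, $n\in1:N$, are the values at the $\beta_n$ of one polynomial of degree less than $N$. Its coefficients of degrees $T,\ldots,N-1$ are $Y_{\theta,1},\ldots,Y_{\theta,s}$. Thus $N$ symbols yield $s$ desired symbols.

\vspace{0.2cm}
\noindent\textbf{Encoding:} Divide the records into $B$ blocks of length $m$, and fix $\eta>0$. Each use of the retrieval step has fresh randomness, and all queries are sent together.
\begin{enumerate}
\item \textit{Labels:} For each block, run the retrieval step on the array $Y$ of its $K$ labels. The array $G_n$ is uniform, and two independent copies of $Y$ agree with probability at least $\rho^2$. Lemma~\ref{lem:bias} gives
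\begin{align}
H(\langle G_n,Y\rangle\mid G_n)\le\log q-\rho^2/2 .
\end{align}
The pairs $(G_n,\langle G_n,Y\rangle)$ are i.i.d.\ over the blocks, with a law that does not depend on $\theta$. Server $n$ compresses its $B$ symbols, given its queries, to $B(\log q-\rho^2/2+\eta)$ bits and returns them.
\item \textit{Residuals:} Given its label, a block of $W_k$ has entropy at most $mh(\alpha)-s\log q+\rho^2/4$. All servers use the same code to compress $W_k$, given its labels, to an index of $B(mh(\alpha)-s\log q+\rho^2/4+\eta)$ bits. The $K$ indices are written as sequences of vectors in $\Fb_q^s$. The retrieval step is run once for each position in these sequences, and its symbols are returned without compression.
\end{enumerate}

\vspace{0.2cm}
\noindent\textbf{Decoding and correctness:} The user decompresses the $N$ sequences of the first part, and interpolates to obtain the labels of $W_\theta$. The second part gives the index of $W_\theta$, which together with the labels determines $W_\theta$. Each source code operates above the relevant conditional entropy, so the error probability vanishes as $B\to\infty$.

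\vspace{0.2cm}
\noindent\textbf{Privacy:} The values of a uniform polynomial of degree less than $T$ at any $T$ points are independent and uniform. The queries to any $T$ servers are therefore uniform for every $\theta$.

\vspace{0.2cm}
\noindent\textbf{Performance:} As $B\to\infty$ and $\eta\to0$, the download per block tends to
\begin{align}
N\left(\log q-\frac{\rho^2}2\right)+\frac Ns\left(mh(\alpha)-s\log q+\frac{\rho^2}4\right)\le\frac Ns\,mh(\alpha)-\frac{N\rho^2}4 .
\end{align}
Since $h(\alpha)\le1$ and $s\ge1$,
\begin{align}
C\ge\frac sN\left(1-\frac{s\rho^2}{4mh(\alpha)}\right)^{-1}\ge1-\frac TN+\frac{\rho^2}{4mN}.
\end{align}
Finally, $\log(4mN/\rho^2)=O(d^*(d+N\log N))$. This completes the proof of Theorem~\ref{thm:main}. \qed

\vspace{0.2cm}
\noindent\textit{Remark:} The upload need not grow with $L$. One set of arrays $G_{1:N}$ can serve for all uses of the retrieval step, if each server compresses at the rate appropriate to the array it received. The expected download is unchanged.

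\section{Conclusion}

For private search over half circles, the asymptotic capacity is strictly above $1-1/N$ and strictly below the bound of Chen, Wang and Jafar. The gain over $1-T/N$ extends to all pattern families of finite VC dimension, and in the worst case over distributions it extends to no others. Determining the exact limit for half circles remains open, already for two servers. So does the dependence of the gain on $N$, since our guarantee decays at least exponentially in $N$ while the converse allows polynomial decay. It would also be useful to characterize when a gain exists for a prescribed sequence of distributions whose VC dimensions are unbounded.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:bias}]
Let $\nu$ be the conditional distribution of $\langle G,Y\rangle$ given $(G,V)$, and let $\nu_0$ be the uniform distribution on $\Fb_q$. Then
\begin{align}
\Eb\|\nu-\nu_0\|_2^2=\Pr(\langle G,Y-Y'\rangle=0)-\frac1q=\left(1-\frac1q\right)\Pr(Y=Y').
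\end{align}
A real vector $v$ whose entries sum to zero has $\|v\|_\infty\le\|v\|_1/2$, and hence $\|v\|_2^2\le\|v\|_1^2/2$. Pinsker's inequality gives
$\log q-H(\nu)\ge\frac12\|\nu-\nu_0\|_1^2\log e\ge\|\nu-\nu_0\|_2^2\log e$.
Taking expectations proves the lemma.
\end{proof}

The proof of Lemma~\ref{lem:event} uses three known facts about a finite family of sets.
\begin{enumerate}
\item[(a)] If its VC dimension is at most $d$, it cuts out at most $(er/d)^d$ subsets of any $r\ge d$ points \cite{sauer}.
\item[(b)] If its VC dimension is at most $d$, then under any probability measure, a subfamily whose pairwise symmetric differences have measure greater than $\varepsilon\in(0,1]$ has at most $e(d+1)(2e/\varepsilon)^d$ members \cite{haussler}.
\item[(c)] Suppose it cuts out at most $\Pi$ subsets of any $2r$ points, where $r\ge2/\varepsilon^2$. In an i.i.d.\ sample of size $r$, the frequencies of all its members are within $\varepsilon$ of their probabilities, except with probability at most $4\Pi e^{-r\varepsilon^2/8}$ \cite{vc}.
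\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:event}]
Put $\varepsilon=p/4$ and $\kappa=e(d^*+1)(2e/\varepsilon)^{d^*}$. Consider the following finite zero-sum game. One player chooses a point $y\in\Xc$ and a set $E\subset\Xc$ with $\mu(E)\ge1/\kappa$. The other chooses an index $k$. The first player pays
\begin{align}
\mu(\{x:w_k(x)\ne w_k(y)\}\mid E).
\end{align}
A mixed strategy $\sigma$ of the second player defines the pseudometric $\sigma(\{k:w_k(x)\ne w_k(y)\})$ on $\Xc$. Apply (b) to the sets $\{k:w_k(x)=1\}$, $x\in\Xc$, which form a family of VC dimension at most $d^*$. It shows that a maximal set of points at pairwise distances greater than $\varepsilon$ has at most $\kappa$ elements. The closed balls of radius $\varepsilon$ around these points cover $\Xc$, so one of them has measure at least $1/\kappa$. Choosing that ball and its center costs at most $\varepsilon$ against $\sigma$. By the minimax theorem, the first player has a mixed strategy that costs at most $\varepsilon$ against every $k$.

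For $l\in1:m_0$, independently draw $(y_l,E_l)$ from this strategy, and then draw $x_l$ from $\mu(\cdot|E_l)$. The pairs $(x_l,y_l)$ are i.i.d., and each of the sets $\{(x,y):w_k(x)\ne w_k(y)\}$ has probability at most $p/4$. On any $2m_0$ pairs, membership in such a set is determined by the values of $w_k$ at $4m_0$ points. By (a), these sets cut out at most $(4em_0/d)^d$ subsets. By (c),
\begin{align}
\Pr\big(d_H(w_k(\mathbf x),w_k(\mathbf y))>pm_0/2\text{ for some }k\big)\le4\left(\frac{4em_0}d\right)^de^{-m_0p^2/128}.
\end{align}
The right side is at most $1/2$ once $m_0/d$ exceeds a constant that depends only on $p$. Fix values of $(y_l,E_l)_{l\in1:m_0}$ for which the conditional probability of the same event is at most $1/2$, and put $v_k=w_k(\mathbf y)$. Given these values, $\mathbf x$ has the distribution $\mu^{m_0}$ conditioned on $E_1\times\cdots\times E_{m_0}$. Therefore
\begin{align}
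\mu^{m_0}(\Ec)\ge\frac12\prod_{l=1}^{m_0}\mu(E_l)\ge\frac12\kappa^{-m_0}\ge2^{-c_1d^*m_0}
\end{align}
for a sufficiently large $c_1=c_1(p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chor} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol.~45, no.~6, 1998.

\bibitem{sjpir} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{sjtpir} H.~Sun and S.~A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{sjpc} H.~Sun and S.~A. Jafar, ``The capacity of private computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019.

\bibitem{mm} M.~Mirmohseni and M.~A. Maddah-Ali, ``Private function retrieval,'' in \emph{Proc. Iran Workshop on Communication and Information Theory}, 2018.

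\bibitem{obead} S.~A. Obead, H.-Y. Lin, E.~Rosnes, and J.~Kliewer, ``On the capacity of private nonlinear computation for replicated databases,'' in \emph{Proc. IEEE Information Theory Workshop}, 2019; arXiv:2307.01772.

\bibitem{cwj} Z.~Chen, Z.~Wang, and S.~A. Jafar, ``The asymptotic capacity of private search,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~8, 2020. Statement numbers refer to the conference version, arXiv:1801.05768.

\bibitem{sjmulti} H.~Sun and S.~A. Jafar, ``Multiround private information retrieval: Capacity and storage overhead,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~8, 2018.

\bibitem{tsc} C.~Tian, H.~Sun, and J.~Chen, ``A Shannon-theoretic approach to the storage-retrieval tradeoff in PIR systems,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2018.

\bibitem{fikw} I.~Fosli, Y.~Ishai, V.~I. Kolobov, and M.~Wootters, ``On the download rate of homomorphic secret sharing,'' in \emph{Proc. Innovations in Theoretical Computer Science}, 2022.

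\bibitem{my} S.~Moran and A.~Yehudayoff, ``Sample compression schemes for VC classes,'' \emph{J. ACM}, vol.~63, no.~3, 2016.

\bibitem{ztsp} R.~Zhou, C.~Tian, H.~Sun, and J.~S. Plank, ``Two-level private information retrieval,'' arXiv:2101.04821, 2021.

\bibitem{zy} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.

\bibitem{assouad} P.~Assouad, ``Densit\'e et dimension,'' \emph{Ann. Inst. Fourier}, vol.~33, no.~3, 1983.

\bibitem{sw} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Information and Control}, vol.~36, no.~2, 1978.

\bibitem{fghk} R.~Freij-Hollanti, O.~W. Gnilke, C.~Hollanti, and D.~A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~1, no.~1, 2017.

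\bibitem{karpuk} D.~Karpuk, ``Private computation of systematically encoded data with colluding servers,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2018.

\bibitem{sauer} N.~Sauer, ``On the density of families of sets,'' \emph{J. Combin. Theory Ser. A}, vol.~13, no.~1, 1972.

\bibitem{haussler} D.~Haussler, ``Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension,'' \emph{J. Combin. Theory Ser. A}, vol.~69, no.~2, 1995.

\bibitem{vc} V.~N. Vapnik and A.~Ya. Chervonenkis, ``On the uniform convergence of relative frequencies of events to their probabilities,'' \emph{Theory Probab. Appl.}, vol.~16, no.~2, 1971.

\end{thebibliography}

\end{document}
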